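\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lm}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{cor}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{ex}{Example}[section]
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}

\DeclareMathOperator{\Ber}{Ber}
\DeclareMathOperator{\grad}{grad}
\newcommand{\Lie}{\mathcal{L}}
\newcommand{\D}{\Delta}
\newcommand{\hD}{\widehat{\Delta}}
\newcommand{\bro}{{\boldsymbol{\rho}}}
\newcommand{\bu}{{\boldsymbol{u}}}
\newcommand{\s}{\sigma}
\newcommand{\p}{\partial}
\newcommand{\ft}{{\tilde f}}
\newcommand{\gt}{{\tilde g}}
\newcommand{\at}{{\tilde a}}
\newcommand{\Xt}{{\tilde X}}

\title{Odd Laplace operators and the Leibniz rule}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

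\begin{abstract}\footnotesize
We give a short proof of the theorem of Khudaverdian and Voronov that
singles out half-densities on an odd Poisson manifold: the equation
$[\D,f]=2\Lie_f$ can be solved only in weight $1/2$, and its normalized
solutions are labelled by the orbits of the master groupoid. The proof
rests on one fact, that the map $f\mapsto\Lie_f$ obeys the Leibniz rule
precisely in this weight. It needs no integration, no adjoint operators,
no identities for the Laplacian on functions and no Jacobi identity. We
then deduce the modular vector field and the canonical Laplacian of an odd
symplectic manifold, and look at the Riemannian and even Poisson cases.
\end{abstract}

\tableofcontents

\section*{Introduction}

This paper is about the reason why odd Laplace operators prefer
half-densities. Let $M$ be an odd Poisson manifold, and let $\Lie_f$ be the
Lie derivative of densities of weight $w$ along the Hamiltonian field $X_f$.
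Khudaverdian and Voronov~\cite{kv1} found that an operator $\D$ with
\[
   [\D,f]=2\Lie_f \qquad\text{for all functions $f$}
\]
exists only for $w=1/2$, and that it is then unique up to adding a function.
A volume form fixes this function, and the resulting operator depends only
on the orbit of the volume form under a groupoid of solutions of
Batalin--Vilkovisky equations. This is the main result of~\cite{kv1}
(Theorems~2.2--2.4 and Corollary~2.1 there). We prove all of it in
subsections~\ref{subleib}--\ref{subgroupoid}.

In~\cite{kv1} one writes down a candidate for $\D$ and tests it by a
calculation, which is not reproduced. The shortest written argument that we
know for the existence of $\D$ is that of Khudaverdian and Peddie~\cite{kp}.
It goes through the scalar product of half-densities and the symbols of
self-adjoint and anti-self-adjoint operators, and it does not address the
other weights.

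We look at the right-hand side of the equation instead. A commutator
$[\D,f]$ obeys the Leibniz rule in $f$, so $\Lie_f$ has to obey it too. On a
free module this necessary condition is also sufficient. Whether it holds is
seen from the definition of the Lie derivative: for even $f$ and $g$,
\[
   \Lie_{fg}=f\Lie_g+g\Lie_f+2w\,X_f(g)
            =f\Lie_g+\Lie_f\circ g+(2w-1)\,X_f(g).
\]
This line, with signs inserted, is the only calculation in the proof. It
gives existence for $w=1/2$ and non-existence for $w\neq1/2$ together.

\textit{Remark.} The odd Laplacian comes from the quantization method of
Batalin and Vilkovisky~\cite{bv1,bv2}. Its definition on functions as a
divergence is due to Khudaverdian~\cite{kh1}; the algebra behind it is
developed in~\cite{koszul,ksm}. The canonical operator on half-densities of
an odd symplectic manifold was discovered by Khudaverdian~\cite{kh2}, and
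other treatments are given in~\cite{bering,sev1,cat,sev2}. All weights are
studied at once, by means of self-adjoint operator pencils, in~\cite{kv2}.
The statements proved below are known, and our contribution is the route to
them. Subsection~\ref{subcompare} says which steps are borrowed.

\section{Preliminaries on brackets and densities}

\subsection{Hamiltonian fields}

We work on a smooth supermanifold $M$, which may depend on external odd
parameters. A tilde denotes parity and all commutators are graded. A function
is identified with the operator of multiplication by it. Signs and
normalizations are those of~\cite{kv1}.

An odd Poisson bracket on $M$ assigns to a function $f$ the vector field
$X_f=(-1)^{\ft+1}\{f,\ \}$, of parity $\ft+1$. In terms of these fields, the
skew-symmetry of the bracket and its Leibniz rule in the first argument are
\begin{gather}
   X_f(g)=(-1)^{\ft\gt}X_g(f), \label{eqsym}\\
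   X_{fg}=(-1)^{\ft}fX_g+(-1)^{\gt(\ft+1)}gX_f. \label{eqprod}
\end{gather}
The remaining axiom is the Jacobi identity $[X_f,X_g]=X_{\{f,g\}}$. It is
not used before subsection~\ref{subsquare}.

\subsection{Lie derivative of densities}

A density of weight $w\in\mathbb R$ has the local form $s(x)\,|Dx|^w$, where
$|Dx|$ transforms by the Berezinian, taken with the sign that makes its body
positive. By a \textit{volume form} we mean an even density $\bro$ of weight
$1$ whose coefficient has positive body. Volume forms exist by a partition of
unity, and any two are related by $\bro'=e^{\s}\bro$ with $\s$ even. Every
density of weight $w$ is $s\bro^w$ for a unique function $s$.

The Lie derivative along $X=X^a\p_a$ is given by
\[
   \Lie_X\bigl(s\,|Dx|^w\bigr)=
   \Bigl(X(s)+w\,(-1)^{\at(\Xt+1)}(\p_aX^a)\,s\Bigr)|Dx|^w .
\]
It is a derivation of the product of densities, and
$[\Lie_X,\Lie_Y]=\Lie_{[X,Y]}$. Expanding $X(gs)$ and $\p_a(fX^a)$ in this
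formula gives the two standard rules
\begin{gather}
   [\Lie_X,g]=X(g), \label{eqrule1}\\
   \Lie_{fX}=f\Lie_X+(-1)^{\ft\Xt}\,w\,X(f). \label{eqrule2}
\end{gather}

We write $\Lie_f$ for $\Lie_{X_f}$. The Laplacian on functions $\D_{\bro}$
is defined by $\Lie_f\bro=(\D_{\bro}f)\,\bro$. Equivalently,
\begin{equation}\label{eqdef}
   2\Lie_f\,\bro^{1/2}=(\D_{\bro}f)\,\bro^{1/2}.
\end{equation}
In the proof of the main theorem $\D_{\bro}$ serves only as notation.

\section{Laplacians on half-densities: the main theorem}

\subsection{Leibniz rule for $\Lie_f$}\label{subleib}

\begin{lm}\label{lmleib}
On densities of weight $w$,
\begin{equation}\label{eqleib}
   \Lie_{fg}=\Lie_f\circ g+(-1)^{\ft}f\Lie_g+(2w-1)\,X_f(g).
\end{equation}
\end{lm}

\begin{proof}
Apply~\eqref{eqrule2} to each of the two terms of~\eqref{eqprod}. Using
\eqref{eqsym} for the first and~\eqref{eqrule1} for the second, we get
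\begin{align*}
   (-1)^{\ft}\,\Lie_{fX_g}&=(-1)^{\ft}f\Lie_g+w\,X_f(g),\\
   (-1)^{\gt(\ft+1)}\,\Lie_{gX_f}&=(-1)^{\gt(\ft+1)}g\Lie_f+w\,X_f(g)
        =\Lie_f\circ g+(w-1)\,X_f(g).
\end{align*}
The sum of these equalities is~\eqref{eqleib}.
\end{proof}

\subsection{Existence and uniqueness}

\begin{thm}\label{thmexist}
Suppose that the bracket on $M$ is not identically zero. The equation
\begin{equation}\label{eqmain}
   [\D,f]=2\Lie_f\qquad\text{for all functions $f$}
\end{equation}
for a linear operator $\D$ on densities of weight $w$ is solvable if and only
if $w=1/2$. In this weight, for any volume form $\bro$, the odd second-order
differential operator
\begin{equation}\label{eqhat}
   \hD_{\bro}(s\bro^{1/2})=(\D_{\bro}s)\,\bro^{1/2}
\end{equation}
is the only solution that annihilates $\bro^{1/2}$. The general solution is
$\hD_{\bro}+C$, where $C$ is a function.
\end{thm}

\begin{proof}
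Let $\D$ be a solution. Its odd part is also a solution, since $\Lie_f$ has
parity $\ft+1$, so we may assume that $\D$ is odd. Then
$[\D,fg]=[\D,f]\circ g+(-1)^{\ft}f\,[\D,g]$. Comparison with~\eqref{eqleib}
gives $(2w-1)X_f(g)=0$ for all $f$ and $g$. Hence $w=1/2$.

Conversely, let $w=1/2$ and $\bu=\bro^{1/2}$. By~\eqref{eqdef},
formula~\eqref{eqhat} says that $\hD_{\bro}(g\bu)=2\Lie_g\bu$. In particular
$\hD_{\bro}\bu=0$. Applying~\eqref{eqleib} to $\bu$, we obtain
\[
   \hD_{\bro}(fg\bu)=2\Lie_f(g\bu)+(-1)^{\ft}f\,\hD_{\bro}(g\bu),
\]
which is~\eqref{eqmain}. As $\Lie_f$ has order at most one,
\eqref{eqmain} shows that $\hD_{\bro}$ has order at most two.

Finally, an operator $\hD_{\bro}+K$ solves~\eqref{eqmain} exactly when $K$
commutes with all functions. Such a $K$ is multiplication by the function $C$
defined by $K\bu=C\bu$, and it annihilates $\bu$ only if $C=0$.
\end{proof}

\begin{rem}
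The hypothesis on the bracket is tacit in~\cite{kv1}. It is needed only for
the ``only if'' part, and there it cannot be dropped: for the zero bracket,
$\D=0$ is a solution in every weight.
\end{rem}

\subsection{Change of volume form and master groupoid}\label{subgroupoid}

Let $\bro'=e^{\s}\bro$. We draw an arrow $\bro\to\bro'$ if the
Batalin--Vilkovisky equation $\D_{\bro}e^{\s/2}=0$ holds.

\begin{thm}\label{thmgroupoid}
For any volume forms $\bro$ and $\bro'=e^{\s}\bro$,
\begin{equation}\label{eqchange}
   \hD_{\bro'}=\hD_{\bro}-e^{-\s/2}\,\D_{\bro}\bigl(e^{\s/2}\bigr).
\end{equation}
The arrows form a groupoid, the \emph{master groupoid}. Two volume forms
define the same operator on half-densities if and only if they lie in the
same orbit of this groupoid.
\end{thm}

\begin{proof}
By Theorem~\ref{thmexist}, $\hD_{\bro'}=\hD_{\bro}+C$ for a function $C$.
Evaluating this on ${\bro'}^{1/2}=e^{\s/2}\bro^{1/2}$ gives
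$0=\D_{\bro}(e^{\s/2})+Ce^{\s/2}$, which is~\eqref{eqchange}. So there is an
arrow $\bro\to\bro'$ exactly when $\hD_{\bro}=\hD_{\bro'}$. Equality is
reflexive, symmetric and transitive. Hence identity arrows, inverses and
composites exist, and the orbits are the fibres of the map
$\bro\mapsto\hD_{\bro}$.
\end{proof}

This completes the proof of the main theorem. The rest of the section
contains its consequences.

\begin{rem}
Put $H(\bro',\bro)=2(\hD_{\bro}-\hD_{\bro'})$. Being a difference, this odd
function satisfies $H(\bro'',\bro)=H(\bro'',\bro')+H(\bro',\bro)$. It has the
two expressions given in~\cite{kv1}:
\[
   H(\bro',\bro)=2e^{-\s/2}\,\D_{\bro}\bigl(e^{\s/2}\bigr)
                =\D_{\bro}\s-\tfrac12\{\s,\s\}.
\]
The first is~\eqref{eqchange}. For the second, note that
$X_{e^{\s/2}}=\frac12e^{\s/2}X_{\s}$ by~\eqref{eqsym} and the chain rule, and
apply~\eqref{eqrule2} with $w=1$ to $\bro$.
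\end{rem}

\subsection{Other weights}

In any weight one can set $\D_{\bro,w}(s\bro^w)=(\D_{\bro}s)\bro^w$. For
$w\neq1/2$ the analog of Theorem~\ref{thmgroupoid} fails.

\begin{prop}
Let $w\neq1/2$ and $\bro'=e^{\s}\bro$. The difference
$\D_{\bro',w}-\D_{\bro,w}$ is a function if and only if $X_{\s}=0$.
\end{prop}

\begin{proof}
Since the Lie derivative is a derivation,
\begin{equation}\label{eqtriv}
   \Lie_f(s\bro^w)=\bigl(X_f(s)+w\,(\D_{\bro}f)\,s\bigr)\bro^w .
\end{equation}
Thus equation~\eqref{eqmain} for $\hD_{\bro}$ reads
$[\D_{\bro},f]=2X_f+\D_{\bro}f$. Using~\eqref{eqtriv} again, we find
$[\D_{\bro,w},f]=2\Lie_f+(1-2w)\D_{\bro}f$. The case $w=1$, $s=e^{\s}$
of~\eqref{eqtriv} gives $\D_{\bro'}f-\D_{\bro}f=X_f(\s)=X_{\s}(f)$. Therefore
\[
   [\D_{\bro',w}-\D_{\bro,w},\,f]=(1-2w)\,X_{\s}(f). \qedhere
\]
\end{proof}

\begin{ex}
On $\mathbb R^{1|1}$ with $\{\theta,x\}=1$, take $\bro=|D(x,\theta)|$ and
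$\s=x$. Then $\D_{\bro}=2\p_x\p_{\theta}$, so $\D_{\bro}e^{\s/2}=0$, whereas
$X_{\s}=\p_{\theta}\neq0$. Hence for every $w\neq1/2$ the operator
$\D_{\bro,w}$ varies along an orbit of the master groupoid.
\end{ex}

\subsection{Square of the Laplacian and modular class}\label{subsquare}

From now on we use the Jacobi identity, in the form
$[\Lie_f,\Lie_g]=\Lie_{\{f,g\}}$. If $\D$ is an odd solution
of~\eqref{eqmain} and $C$ is an odd function, then $C^2=0$ and
\begin{equation}\label{eqsquare}
   [\D^2,f]=[\D,[\D,f]]=2[\D,\Lie_f],\qquad (\D+C)^2=\D^2+2\Lie_C .
\end{equation}

\begin{prop}
The operator $\D_{\bro}^2$ on functions is a Poisson vector field, and
$\D_{\bro'}^2=\D_{\bro}^2-X_{H(\bro',\bro)}$. In particular, its class modulo
Hamiltonian fields (the \emph{modular class}) does not depend on $\bro$.
\end{prop}

\begin{proof}
Write $\D=\hD_{\bro}$. For any $f$ and $g$,
\begin{align*}
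   [[\D,\Lie_f],g]&=[\D,[\Lie_f,g]]-(-1)^{\ft+1}[\Lie_f,[\D,g]]\\
   &=2(-1)^{\ft+1}\bigl(\Lie_{\{f,g\}}-[\Lie_f,\Lie_g]\bigr)=0 .
\end{align*}
So $[\D^2,f]$ is a function, and evaluation on $\bro^{1/2}$ shows that
$[\D^2,f]=\D_{\bro}^2f$. Now $[\D^2,\ ]$ is an even derivation of the algebra
of operators, and it annihilates $\D$. It therefore differentiates both the
product $fg$ and the expression $[[\D,f],g]=2(-1)^{\ft+1}\{f,g\}$. This proves
the first claim. By~\eqref{eqsquare} we have
$\hD_{\bro'}^2=\hD_{\bro}^2-\Lie_{H(\bro',\bro)}$, and the commutator of this
equality with $f$ is the second claim.
\end{proof}

\subsection{Symplectic case: the canonical Laplacian}

Suppose that the bracket is non-degenerate. In a Darboux chart, where
$\{\theta_i,x^j\}=\delta_i^j$ and the $x$'s and the $\theta$'s each commute
among themselves, we have
\[
   X_f=\frac{\p f}{\p\theta_i}\,\frac{\p}{\p x^i}
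      +(-1)^{\ft}\frac{\p f}{\p x^i}\,\frac{\p}{\p\theta_i}.
\]
For the coordinate volume form $\bro=|D(x,\theta)|$ this gives
$\D_{\bro}=2\,\p^2/\p x^i\p\theta_i$, an operator with square zero. The next
statement is Khudaverdian's theorem~\cite{kh2}, which is quoted without proof
in~\cite{kv1}.

\begin{cor}\label{corcan}
The coordinate volume forms of two Darboux charts define the same operator on
half-densities on the overlap. Equivalently, they lie in one orbit of the
master groupoid, that is, the Batalin--Vilkovisky identity holds:
\[
   \frac{\p^2}{\p x^i\p\theta_i}
   \left|\Ber\frac{\p(x',\theta')}{\p(x,\theta)}\right|^{1/2}=0 .
\]
\end{cor}

\begin{proof}
Call the two operators $\D$ and $\D'$. By Theorem~\ref{thmexist},
$\D'=\D+C$ with $C$ odd. Both have square zero, so $\Lie_C=0$
by~\eqref{eqsquare}. Thus $X_C=0$ and $C$ is locally constant. If there are
no external odd parameters, this already means that $C=0$.

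In general, let $E=\theta_i\,\p/\p\theta_i$ and $E'$ be the Euler fields of
the two charts. In its own chart $\Lie_E$ is $E$ plus a constant, so
$[\D,\Lie_E]=\D$. Likewise $[\D',\Lie_{E'}]=\D'$. The bracket lowers the
degree in $\theta$ by one, so
$E\{f,g\}=\{Ef,g\}+\{f,Eg\}-\{f,g\}$, and the same holds for $E'$. Hence
$E-E'$ preserves the symplectic structure. By the Poincar\'e lemma, locally
$E-E'=X_h$ for some function $h$, and $[\D',\Lie_h]=0$ by~\eqref{eqsquare}.
Since the constant $C$ commutes with $\Lie_E$, we conclude that
\[
   \D=[\D,\Lie_E]=[\D',\Lie_E]=[\D',\Lie_{E'}]=\D' .
\]
The other formulations follow from Theorem~\ref{thmgroupoid}.
\end{proof}

\section{Comparison with other geometries and other proofs}

\subsection{Riemannian and even Poisson geometry}

Let $M$ be an ordinary manifold with a non-zero tensor $T^{ab}$, and put
$X_f=T^{ab}\p_bf\,\p_a$. The calculation of Lemma~\ref{lmleib} gives
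\[
   \Lie_{fg}-\Lie_f\circ g-f\Lie_g=w\,X_g(f)+(w-1)\,X_f(g).
\]
If $T^{ab}$ is symmetric, possibly degenerate, then $X_f=\grad f$ and the
right-hand side is $(2w-1)X_f(g)$. Theorems~\ref{thmexist}
and~\ref{thmgroupoid} hold with the same proofs, the signs being erased and
the operators being even. An arrow is then a change $\bro\to h^2\bro$ with
$h$ positive and $\D_{\bro}$-harmonic. This is Doob's
$h$-transform~\cite{doob}, and~\eqref{eqchange} is the classical ground state
transformation.

If $T^{ab}$ is skew-symmetric, as for an even Poisson structure, the weight
drops out and the right-hand side is $-X_f(g)$. Then~\eqref{eqmain} has no
solution in any weight.

\subsection{Earlier proofs}\label{subcompare}

The table shows how each part of the main theorem is obtained. A dash marks a
part that the argument of~\cite{kp} does not address.

\begin{center}\small\renewcommand{\arraystretch}{1.25}
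\begin{tabular}{|l|p{3.6cm}|p{3.1cm}|p{2.7cm}|}\hline
 & \cite{kv1} & \cite{kp} & Here\\ \hline
$w=1/2$ works & test of a candidate (omitted) & adjoints and symbols
   & Lemma~\ref{lmleib}\\ \hline
$w\neq1/2$ fails & test of a candidate (omitted) & ---
   & Lemma~\ref{lmleib}\\ \hline
Groupoid & computation of $\D_{\bro'}^2$ and of the cocycle $H$ & ---
   & equality of operators\\ \hline
\end{tabular}
\end{center}

The argument of~\cite[Propositions~1, 2 and Corollary~1]{kp} has three steps.
One checks that $\hD_{\bro}$ is self-adjoint with the prescribed symbol. One
shows that an anti-self-adjoint first-order operator on half-densities is a
Lie derivative. One then finds the symbol and the adjoint of $[\hD_{\bro},f]$.
On a supermanifold this requires integration by parts for the Berezin
integral; the self-adjointness is checked with all signs, for the symplectic
case, in~\cite{cat}. Here Lemma~\ref{lmleib} replaces the three steps, and it
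also excludes the other weights, without a candidate operator or a volume
form.

We do not claim~\eqref{eqleib} as a new formula: evaluated on $\bro^w$ with
$w\neq0$, it becomes the known product rule for $\D_{\bro}$. The saving comes
from reading it as the solvability condition for~\eqref{eqmain}. The
principle that a derivation with values in the endomorphisms of a free module
is inner is the standard vanishing of a first Hochschild cohomology group;
see~\cite[Ch.~IX]{ce}.

Formula~\eqref{eqhat}, the uniqueness argument and the derivation
of~\eqref{eqchange} are taken from~\cite{kv1}. It is also remarked there,
after the groupoid has been constructed, that~\eqref{eqchange} explains the
cocycle property of $H$; we have made this remark the proof. The use of
$(\D+C)^2$ for the modular class follows~\cite{kp}. The first paragraph of the
proof of Corollary~\ref{corcan} is the argument given in~\cite{cat}, where it
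is noted that it fails in families. The second paragraph removes this
restriction. It combines the commutation of $\D$ with Hamiltonian Lie
derivatives, used in~\cite{kh3}, with the familiar fact that $\D$ is
homogeneous for a grading of the symplectic form (see, e.g.,~\cite{sev2}).
\v Severa's construction by a spectral sequence~\cite{sev1,sev2} also works in
families.

\begin{thebibliography}{99}\small

\bibitem{bv1} I.~A.~Batalin and G.~A.~Vilkovisky.
Gauge algebra and quantization.
\textit{Phys. Lett. B} 102 (1981), 27--31.

\bibitem{bv2} I.~A.~Batalin and G.~A.~Vilkovisky.
Closure of the gauge algebra, generalized Lie equations and Feynman rules.
\textit{Nuclear Phys. B} 234 (1984), 106--124.

\bibitem{bering} K.~Bering.
A note on semidensities in antisymplectic geometry.
arXiv:hep-th/0604117.

\bibitem{ce} H.~Cartan and S.~Eilenberg.
\textit{Homological Algebra}. Princeton University Press, 1956.

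\bibitem{cat} A.~S.~Cattaneo.
The canonical BV Laplacian on half-densities.
\textit{Rev. Math. Phys.} 35 (2023), 2330003. arXiv:2212.00451.

\bibitem{doob} J.~L.~Doob.
Conditional Brownian motion and the boundary limits of harmonic functions.
\textit{Bull. Soc. Math. France} 85 (1957), 431--458.

\bibitem{kh1} O.~M.~Khudaverdian.
Geometry of superspace with even and odd brackets.
\textit{J. Math. Phys.} 32 (1991), 1934--1937.

\bibitem{kh2} H.~M.~Khudaverdian.
Semidensities on odd symplectic supermanifolds.
\textit{Comm. Math. Phys.} 247 (2004), 353--390. arXiv:math/0012256.

\bibitem{kh3} H.~M.~Khudaverdian.
Laplacians in odd symplectic geometry.
arXiv:math/0212354.

\bibitem{kp} H.~M.~Khudaverdian and M.~Peddie.
Odd Laplacians: geometrical meaning of potential, and modular class.
arXiv:1509.05686.

\bibitem{kv1} H.~M.~Khudaverdian and Th.~Voronov.
On odd Laplace operators.
\textit{Lett. Math. Phys.} 62 (2002), 127--142. arXiv:math/0205202.

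\bibitem{kv2} H.~M.~Khudaverdian and Th.~Voronov.
On odd Laplace operators.~II.
arXiv:math/0212311.

\bibitem{ksm} Y.~Kosmann-Schwarzbach and J.~Monterde.
Divergence operators and odd Poisson brackets.
\textit{Ann. Inst. Fourier} 52 (2002), 419--456.

\bibitem{koszul} J.-L.~Koszul.
Crochet de Schouten--Nijenhuis et cohomologie.
\textit{Ast\'erisque}, hors s\'erie (1985), 257--271.

\bibitem{sev1} P.~\v Severa.
On the origin of the BV operator on odd symplectic supermanifolds.
\textit{Lett. Math. Phys.} 78 (2006), 55--59. arXiv:math/0506331.

\bibitem{sev2} P.~\v Severa.
Forms, half-densities, and the quantum odd symplectic category in the BV
formalism. arXiv:2606.23902.

\end{thebibliography}
\end{document}
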